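\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}{{\mathfrak S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ps}{\mathbf{ps}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Dex}{DEX}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Imm}{Imm}

\title{Log-concavity of Eulerian quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A20, 05A30}

\begin{document}

\begin{abstract}
Henderson and Wachs showed that the cycle type Eulerian quasisymmetric functions $Q_{\lambda,j}$ form a Schur-unimodal sequence. We prove that this sequence is log-concave in the monomial basis whenever no part of $\lambda$ greater than $3$ is repeated, and in the Schur basis if in addition every part greater than $6$ is prime. The condition on repeated parts cannot be dropped. We also prove Schur log-concavity of the ordinary and fixed point Eulerian quasisymmetric functions, together with $q$-analogs which include a conjecture of Lin, Wang and Zeng. The $(q,p)$-analog is false.
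\end{abstract}

\maketitle

\section{Introduction}

The Eulerian numbers $a_{n,j}$, which count permutations in $\sg_n$ with $j$ excedances, satisfy $a_{n,j}^2\geq a_{n,j-1}a_{n,j+1}$. For sequences of positive numbers this property, log-concavity, is stronger than unimodality. It persists when the cycle type is fixed, since the enumerator is then a product of Eulerian polynomials up to a monomial factor (see Brenti \cite{br}).

Shareshian and Wachs \cite{sw} lifted the Eulerian numbers to symmetric functions $Q_{n,j}$, refined by cycle type to $Q_{\lambda,j}$. Henderson and Wachs \cite{hw} proved that $(Q_{\lambda,j})_j$ is Schur-unimodal for every $\lambda$, and deduced unimodality of the cycle type $(q,p)$-Eulerian polynomials. In this paper we pass from unimodality to log-concavity.

The strongest earlier results we know concern sums over many cycle types. The polynomial $\sum_jQ_{n,j}t^j$ is Schur-$\gamma$-positive by a formula of Gessel (see \cite{swg}). Br\"and\'en and Vecchi \cite{bv} proved that it is real-rooted, as is its derangement analog, when the variables are specialized to nonnegative numbers. This gives log-concavity of values, but not coefficientwise inequalities, and it does not apply to a fixed cycle type.

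We recall what we need, using the notation of \cite{sw}. For $\lambda\vdash n$,
\[
Q_{\lambda,j}:=\sum_\sigma F_{\Dex(\sigma),n},\qquad
a_{\lambda,j}(q,p):=\sum_\sigma q^{\maj(\sigma)-j}p^{\des(\sigma)},
\]
where $\sigma$ runs over permutations of cycle type $\lambda$ with $j$ excedances, $F_{S,n}$ is a fundamental quasisymmetric function, and $\Dex(\sigma)\subseteq[n-1]$ is defined in \cite[Section 2]{sw}. One has $a_{\lambda,j}(q,1)=(q;q)_n\,\ps(Q_{\lambda,j})$, where $\ps$ is the specialization $x_i\mapsto q^{i-1}$. Summing $Q_{\lambda,j}$ over all $\lambda\vdash n$ gives $Q_{n,j}$, and summing over those with $k$ parts equal to $1$ gives $Q_{n,j,k}$. Put
\[
H(z)=\sum_{n\geq0}h_nz^n,\qquad W=\sum_{r\geq2}(t+t^2+\cdots+t^{r-1})h_rz^r.
\]
By \cite[Theorem 1.2]{sw}, $Q_{n,j,k}=h_kQ_{n-k,j,0}$ and
\begin{equation}\label{gf1}
\sum_{n,j}Q_{n,j,0}\,t^jz^n=\frac1{1-W},\qquad
\sum_{n,j}Q_{n,j}\,t^jz^n=\frac{H(z)}{1-W}.
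\end{equation}
Two further families are defined by
\begin{equation}\label{gf2}
\sum_{n,j}\tilde Q_{n,j}\,t^jz^n=\frac{H(z)H(tz)}{1-W},\qquad
\sum_{n,j}C_{n,j}\,t^j\frac{z^n}n=-\log(1-W).
\end{equation}
The $\tilde Q_{n,j}$ are the binomial-Eulerian symmetric functions of \cite{swg}, and $\sum_j\omega C_{n,j}t^j$ is the chromatic quasisymmetric function of the directed $n$-cycle \cite{el}. If $\lambda$ has $m_i$ parts equal to $i$, then \cite[Corollary 6.1]{sw} gives the plethystic formula
\begin{equation}\label{pleth}
\sum_jQ_{\lambda,j}t^j=\prod_{i\geq1}h_{m_i}\Big[\sum_jQ_{(i),j}t^j\Big].
\end{equation}
By \cite[Proposition 2.2]{hw}, $\sum_{n\geq2,j}Q_{(n),j}t^jz^n=\sum_{m\geq1}\ell_m[W]$, where $\ell_m=\frac1m\sum_{d|m}\mu(d)p_d^{m/d}$. Equivalently, for $n\geq2$,
\begin{equation}\label{mobius}
nQ_{(n),j}=\sum_{d\,|\,\gcd(n,j)}\mu(d)\,p_d[C_{n/d,j/d}].
\end{equation}

We call a sequence $(f_j)$ of Schur-positive functions \emph{Schur log-concave} if $f_jf_l-f_{j-1}f_{l+1}$ is Schur-positive for all $j\leq l$. This is often called strong log-concavity. We define \emph{monomial log-concave} sequences, and \emph{$q$-log-concave} sequences of polynomials, in the same way, by requiring nonnegative coefficients.

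Our first result gives Schur log-concavity with an extra factor.

\begin{thm}\label{firstthm}
Fix $n$ and $k$, and let $f_j$ be one of $Q_{n,j}$, $Q_{n,j,k}$, $\tilde Q_{n,j}$, $C_{n,j}$. For $1\leq j\leq l$, the symmetric function
\[
\Delta=j\,f_jf_l-(l+1)\,f_{j-1}f_{l+1}
\]
is Schur-positive, and the polynomial $(q;q)_n^2\,\ps(\Delta)$ has nonnegative coefficients.
\end{thm}

\noindent
The ratio $(l+1)/j$ is the best possible one independent of $n$, because $Q_{n,j}(1,0,0,\dots)=\binom{n-1}j$. The second assertion implies that the $q$-Eulerian polynomials and their fixed point refinements are $q$-log-concave. For $\tilde Q_{n,j}$ it proves \cite[Conjecture 5.1]{lwz}, the $q$-log-concavity of the $q$-binomial-Eulerian polynomials.

The proof is in Section 2. It uses Temperley--Lieb immanants, following the method of Lam, Postnikov and Pylyavskyy \cite{lpp}; see \cite{akos,np} for other applications of these immanants to ribbons. The recoloring of alternating blocks is akin to Krattenthaler's proof \cite{kr} of the log-concavity of matching numbers.

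Our second result is the log-concave counterpart of \cite[Theorem 1.1]{hw}.

\begin{thm}\label{cyclethm}
Suppose that no part of $\lambda$ greater than $3$ is repeated.
\begin{enumerate}
\item The sequence $(Q_{\lambda,j})_j$ is monomial log-concave.
\item If every part of $\lambda$ greater than $6$ is prime, then it is Schur log-concave.
\end{enumerate}
On the other hand, if $\lambda=(m^k)$ with $m\geq4$ and $k\geq2$, then $(Q_{\lambda,j})_j$ is not monomial log-concave.
\end{thm}

\noindent
The proof is in Section 3. We expect (2) to hold without the primality assumption, but we have not proved this. The proof shows that it would suffice to treat $\lambda=(n)$ for composite $n\geq8$. We claim no priority for the question of log-concavity or for the smallest counterexample $\lambda=(4,4)$, which we believe were considered by Shareshian and Wachs.

The last result, proved in Section 4, concerns the polynomials of \cite[Theorem 1.2]{hw}.

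\begin{thm}\label{qthm}
\begin{enumerate}
\item If no part of $\lambda$ greater than $3$ is repeated, then $(a_{\lambda,j}(q,1))_j$ is log-concave for each real $q\in[0,1]$.
\item If the parts of $\lambda$ greater than $2$ are distinct primes, then $(a_{\lambda,j}(q,1))_j$ is $q$-log-concave.
\item For all large $n$, the polynomial $a_{(n),2}(q,p)^2-a_{(n),1}(q,p)\,a_{(n),3}(q,p)$ has a negative coefficient.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{firstthm}}

We may assume $n\geq2$. For $S=\{s_1<\cdots<s_k\}\subseteq[n-1]$ put $s_0=0$ and $s_{k+1}=n$, and let
\[
h_S=\prod_{i=0}^kh_{s_{i+1}-s_i},\qquad r_S=\det(h_{s_j-s_{i-1}})_{i,j=1}^{k+1}.
\]
Thus $r_S$ is a ribbon Schur function, and $h_T=\sum_{S\subseteq T}r_S$. Let $\cS_N$ be the set of subsets of $[N-1]$ containing no two consecutive integers. For $S\in\cS_N$ put $w_S^N(t)=t^{|S|}(1+t)^{N-2|S|}$, and let $g(S)=\min S-1$, with $g(\emptyset)=N$.

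The first three formulas below are known $\gamma$-expansions (see \cite{swg}).

\begin{lemma}\label{gammalem}
We have
\begin{gather*}
\sum_j\tilde Q_{n,j}t^j=\sum_{S\in\cS_n}r_Sw_S^n(t),\qquad
\sum_jQ_{n,j}t^j=\sum_{S\in\cS_{n-1}}r_Sw_S^{n-1}(t),\\
\sum_jQ_{n,j,0}t^j=t\sum_{S\in\cS_{n-2}}r_{S+1}w_S^{n-2}(t),\\
\sum_j\frac jn\,C_{n,j}t^{j-1}=\sum_{S\in\cS_{n-1}}r_Sw_S^{n-1}(t)\Big(1-\Big(\frac t{1+t}\Big)^{g(S)}\Big).
\end{gather*}
\end{lemma}

\begin{proof}
For $b\in\{0,1\}^n$, let $|b|$ be the number of ones and let $V(b)=\{i:b_ib_{i+1}=01\}$. Cut $b$ after each position in $V(b)$, and note that $W$ enumerates the pieces $1^a0^c$ with $a,c\geq1$. By \eqref{gf1} and \eqref{gf2}, the first three left sides equal $\sum_bt^{|b|}h_{V(b)}$. Here $b$ runs respectively over all words, over words ending in $0$, and over words beginning with $1$ and ending in $0$. Now expand $h_{V(b)}$ in ribbons. The condition $S\subseteq V(b)$ prescribes $2|S|$ letters, of which $|S|$ are ones. This gives the first three formulas.

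Applying $t\,\partial/\partial t$ to $-\log(1-W)$ shows that $\sum_j\frac jnC_{n,j}t^j$ is the third sum over words, with each $b$ weighted by the length of its initial run of ones. Fix $S$ and let $g=g(S)$. The first $g+1$ letters of $b$ begin with $1$ and end in $0$, so they contribute
\[
\sum_{i=1}^gt^i(1+t)^{g-i}=t\big((1+t)^g-t^g\big).
\]
The other letters contribute $t^{|S|}(1+t)^{n-1-g-2|S|}$.
\end{proof}

Call a symmetric function $f$ of degree $2n$ \emph{doubly positive} if it is Schur-positive and $(q;q)_n^2\,\ps(f)$ is a polynomial with nonnegative coefficients.

We use the following facts about Temperley--Lieb immanants. Represent the rows and columns of a square matrix $A$ by points, listed downwards on the left and right sides of a rectangle. To each noncrossing perfect matching $\theta$ of these points, Rhoades and Skandera \cite{rs1} attach a polynomial $\Imm_\theta(A)$ which is linear in each row and column. A coloring of the points by $1$ and $2$ is \emph{compatible} with $\theta$ if arcs joining opposite sides have ends of the same color, and all other arcs have ends of different colors.
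\begin{enumerate}
\item[(T1)] If each color has as many rows as columns, then the product of the two monochromatic minors is the sum of $\Imm_\theta(A)$ over all compatible $\theta$ \cite[Proposition 4.3]{rs1}.
\item[(T2)] If $A=(h_{b_j-a_i})$ with $(a_i)$ and $(b_j)$ weakly increasing, then $\Imm_\theta(A)$ is Schur-positive. This is proved in \cite{rs2} using a theorem of Haiman \cite{ha}; see also \cite[Section 2]{lpp}.
\item[(T3)] If $A$ is the path matrix of a planar acyclic network, then $\Imm_\theta(A)$ is a polynomial in the edge weights with nonnegative coefficients \cite[Section 3]{rs1}.
\end{enumerate}

An ordered pair $(S_1,S_2)$ of subsets of $[n-1]$ is specified by disjoint sets $E$ and $X$ and a coloring $c:X\to\{1,2\}$, through $S_i=E\cup c^{-1}(i)$. An \emph{interval partition} of $X$ is a partition whose blocks consist of successive elements of $X$.

\begin{prop}\label{ribbonprop}
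Fix $E$ and $X$. There are doubly positive functions $I_\pi$, indexed by the interval partitions $\pi$ of $X$, such that for every $c$,
\[
r_{S_1}r_{S_2}=\sum_{\pi\,:\,c\text{ alternates along each block of }\pi}I_\pi.
\]
\end{prop}

\begin{proof}
List the multiset union of $S_1$ and $S_2$ as $u_1\leq\cdots\leq u_M$; it does not depend on $c$. Let $A=(h_{b-a})$ have row labels $a=0,0,u_1,\dots,u_M$ and column labels $b=u_1,\dots,u_M,n,n$.

Each $\Imm_\theta(A)$ is Schur-positive by (T2). By linearity in rows and columns, $(q;q)_n^2\,\ps(\Imm_\theta(A))$ is the same immanant of the matrix of $q$-binomial coefficients $\binom ba_q$. This is the path matrix from the points $(a,a)$ to the points $(b,0)$ for steps $(x,y)\to(x+1,y)$ of weight $q^y$ and $(x,y)\to(x,y-1)$ of weight $1$, with repeated sources and sinks attached by pendant edges. By (T3), $\Imm_\theta(A)$ is doubly positive.

Suppose $\Imm_\theta(A)\neq0$. By (T1) and (T2), both minors are nonzero for every coloring compatible with $\theta$. Since the arcs can be colored independently, this has two consequences.

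First, two rows with the same label are joined by an arc, for otherwise they could be given the same color. The same holds for columns.

Second, for $0\leq y<n$, at most two arcs join a label $\leq y$ to a label $>y$. To see this, let $\delta_i$ be the number of rows minus the number of columns having color $i$ and label $\leq y$. Then $\delta_1+\delta_2=2$, and the minor of color $i$ vanishes if $\delta_i<0$. Hence $|\delta_1-\delta_2|\leq2$. An arc with both labels $\leq y$ contributes $0$ to $\delta_1-\delta_2$, while an arc with exactly one such label contributes $1$ or $-1$, as we choose.

Delete the arcs joining equal rows or equal columns. What remains is a noncrossing matching of the rows and columns labeled by $X=\{x_1<\cdots<x_m\}$. Identifying row $x_i$ with column $x_i$ gives a union of cycles, and thus a partition $\pi(\theta)$ of $X$.

This is an interval partition. Indeed, suppose a cycle $Z$ avoids $x\in X$ but has vertices on both sides of $x$. Then $Z$ uses both of the arcs permitted at $y=x-1$, and both of those permitted at $y=x$. So the cycle through $x$ is a single arc from row $x$ to column $x$. Some arc of $Z$ must cross it, a contradiction.

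In a noncrossing matching, an arc between $x_i$ and $x_j$ has $i-j$ even if it joins opposite sides, and odd otherwise. Color the row and column $x\in X$ by $c(x)$, and give repeated labels different colors. This coloring is compatible with $\theta$ exactly when $i+c(x_i)$ has constant parity on each cycle, that is, when $c$ alternates along each block of $\pi(\theta)$. Its two minors are $r_{S_1}$ and $r_{S_2}$. By (T1), we may take $I_\pi$ to be the sum of the nonzero $\Imm_\theta(A)$ with $\pi(\theta)=\pi$.
\end{proof}

A \emph{pattern} $\Gamma$ of length $N$ consists of disjoint sets $E,X\subseteq[N-1]$ and an interval partition of $X$, such that any two consecutive integers in $E\cup X$ lie in a common block. A \emph{coloring} of $\Gamma$ is a map $c:X\to\{1,2\}$ which alternates along each block.

The sets $S_1$ and $S_2$ lie in $\cS_N$ exactly when no element of $E$ differs by $1$ from an element of $E\cup X$, and consecutive integers in $X$ have different colors. In Proposition \ref{ribbonprop}, the latter condition amounts to merging blocks of $\pi$. So for any weights $w_S(t)$, the polynomial $F(t)=\sum_{S\in\cS_N}r_Sw_S(t)$ satisfies
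\begin{equation}\label{patterneq}
F(t_1)F(t_2)=\sum_\Gamma J_\Gamma\sum_cw_{S_1}(t_1)w_{S_2}(t_2),
\end{equation}
where $\Gamma$ runs over patterns of length $N$, $c$ runs over colorings of $\Gamma$, and each $J_\Gamma$ is doubly positive. The same holds with $r_{S+1}$ in place of $r_S$.

It remains to study the inner sums. Put
\[
u=t_1+t_2,\quad v=t_1t_2,\quad\tau_d=t_1^d+t_2^d,\quad\langle f\rangle=f(t_1,t_2)+f(t_2,t_1),
\]
\[
\Pi=(1+t_1)(1+t_2)=1+u+v,\qquad\Sigma=\langle t_1(1+t_2)^2\rangle=u+4v+uv.
\]
Call a positive multiple of $\Pi^a\Sigma^bv^c$, with $a,b,c\geq0$, \emph{basic of weight} $a+2b+2c$.

Suppose $\Gamma$ has $e$ blocks of even size and $o$ blocks of odd size, and let $f=|E|+\sum_B\lfloor|B|/2\rfloor$. Each block has two colorings, so
\begin{equation}\label{Geq}
G_\Gamma:=\sum_cw^N_{S_1}(t_1)w^N_{S_2}(t_2)=2^e\,\Pi^{N-2o-2f}\,\Sigma^o\,v^f.
\end{equation}
The sets $\{x,x+1\}$ for $x\in E$, and $B\cup(B+1)$ for blocks $B$, are disjoint subsets of $[N]$. Since $|B\cup(B+1)|\geq|B|+1$, we get $N\geq2o+2f$. Thus $G_\Gamma$ is basic of weight $N$.

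Let $\cC$ be the convex cone of symmetric polynomials $\sum c_{ab}t_1^at_2^b$ with nonnegative coefficients such that
\begin{equation}\label{coneeq}
a\,c_{a,b}\geq(b+1)\,c_{a-1,b+1}\qquad(1\leq a\leq b).
\end{equation}
Let $\cC_N$ consist of the symmetric polynomials whose homogeneous components of degree at most $N$ lie in $\cC$.

\begin{lemma}\label{conelem}
The cone $\cC$ contains $1$ and is closed under multiplication by $u$ and by $v$. Moreover, for $d\geq1$ and $g\geq0$:
\begin{enumerate}
\item $\Omega_{d,g}:=u^d\Pi^g-\langle t_1^d(t_1+v)^g\rangle$ lies in $\cC$. In particular $u^d-\tau_d\in\cC$.
\item If $G$ is basic of weight $N$, then $\Lambda_dG\in\cC_{N+d+2}$, where
\[
\Lambda_d:=u^{d+1}-\tau_{d+1}+2v(u^d-\tau_d)-v^2\tau_{d-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi_{a,b}=a!\,b!\,c_{ab}$. Condition \eqref{coneeq} says that on each line $a+b=\text{const}$, the function $\psi$ is a nonnegative combination of the indicator functions of the sets $\{\min(a,b)\geq i\}$. Multiplication by $v$ replaces $\psi_{a,b}$ by $ab\,\psi_{a-1,b-1}$, which preserves this property. Multiplication by $u$ replaces it by $a\psi_{a-1,b}+b\psi_{a,b-1}$. Applied to an indicator function, this gives $a+b$ where $\min(a,b)>i$, at most $a+b$ where $\min(a,b)=i$, and $0$ elsewhere. So the property is again preserved.

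For $u^d$ the function $\psi$ is constant. Lowering its outermost nonzero values shows that $u^d-\tau_d$ and $u^{d+1}-\tau_{d+1}-v\tau_{d-1}$ lie in $\cC$. Now (1) follows from
\[
\Omega_{d,g}=u^d\big(\Pi^g-(u+v)^g\big)+\sum_i\binom giv^{g-i}(u^{d+i}-\tau_{d+i}).
\]

For (2), write
\[
\Lambda_d=(1-v)(u^{d+1}-\tau_{d+1})+v(u^{d+1}-\tau_{d+1}-v\tau_{d-1})+2v(u^d-\tau_d).
\]
It suffices to show that the part of $(1-v)G$ of degree at most $N+1$ in $t_1,t_2$ is a polynomial in $u,v$ with nonnegative coefficients. Since $\Pi=u+(1+v)$ and $\Sigma=u(1+v)+4v$, the polynomial $G$ is a nonnegative combination of terms $u^av^b(1+v)^c$ with $a+2b+c=N$. The coefficient of $v^i$ in $(1-v)(1+v)^c$ is nonnegative when $2i\leq c+1$, that is, when $a+2b+2i\leq N+1$.
\end{proof}

In particular $G_\Gamma\in\cC$, which suffices for the first three families. To treat $C_{n,j}$, put $\zeta_i=t_i/(1+t_i)$ and define the polynomials
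\begin{align*}
K_\Gamma&=\sum_cw^N_{S_1}(t_1)w^N_{S_2}(t_2)\,\zeta_1^{g(S_1)},\\
\Phi_\Gamma&=\sum_cw^N_{S_1}(t_1)w^N_{S_2}(t_2)\big(1-\zeta_1^{g(S_1)}\big)\big(1-\zeta_2^{g(S_2)}\big).
\end{align*}

\begin{lemma}\label{keylem}
Let $\Gamma$ be a pattern of length $N$. Then
\[
\Psi_d(\Gamma):=u^dG_\Gamma-\langle t_1^dK_\Gamma\rangle\in\cC_{N+d}\quad\text{for all }d\geq1,
\]
and $\Phi_\Gamma\in\cC_N$.
\end{lemma}

\begin{proof}
We prove the first statement by induction on $N$, using Lemma \ref{conelem} throughout. If $N=0$ or $1\in E$, then $K_\Gamma=G_\Gamma$, so $\Psi_d(\Gamma)=(u^d-\tau_d)G_\Gamma\in\cC$. Three cases remain.

\emph{Case 1: $N\geq1$ and $1\notin E\cup X$.} Shifting down by $1$ gives a pattern $\Gamma'$ of length $N-1$, with $G_\Gamma=\Pi G_{\Gamma'}$ and $K_\Gamma=(t_1+v)K_{\Gamma'}$. Hence
\[
\Psi_d(\Gamma)=u^dG_{\Gamma'}+\Psi_{d+1}(\Gamma')+v\Psi_d(\Gamma')\in\cC_{N+d}.
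\]

\emph{Case 2: $\{1\}$ is a block.} Then $2\notin E\cup X$. Deleting this block and shifting down by $2$ gives a pattern $\Gamma'$ of length $N-2$. Separating the two values of $c(1)$, we find $G_\Gamma=\Sigma G_{\Gamma'}$ and $K_\Gamma=t_1(1+t_2)^2G_{\Gamma'}+vt_1K_{\Gamma'}$. Since
\begin{equation}\label{lambdaeq}
u^d\Sigma-\langle t_1^{d+1}(1+t_2)^2\rangle=\Lambda_d+2vu^d+vu^{d+1},
\end{equation}
we obtain $\Psi_d(\Gamma)=(\Lambda_d+2vu^d)G_{\Gamma'}+v\Psi_{d+1}(\Gamma')\in\cC_{N+d}$.

\emph{Case 3: $1$ lies in a block $B$ with $|B|\geq2$.} Let $g+1$ be the second smallest element of $E\cup X$. It lies in $E$ or is the second element of $B$. So $g(S_1)=0$ if $c(1)=1$, and $g(S_1)=g$ if $c(1)=2$. Repeat the count following \eqref{Geq} with $B\setminus\{1\}$ in place of $B$. All the sets now lie in $\{g+1,\dots,N\}$. Hence the exponent of $\Pi$ in \eqref{Geq} is at least $g$ if $|B|$ is even, and at least $g-1$ if $|B|$ is odd.

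If $|B|$ is even, write $G_\Gamma=\Pi^gG$ with $G$ basic. Then $K_\Gamma=\frac12(1+\zeta_1^g)G_\Gamma$, and so
\[
\Psi_d(\Gamma)=\tfrac12(u^d-\tau_d)G_\Gamma+\tfrac12\Omega_{d,g}G\in\cC.
\]
If $|B|$ is odd, write $G_\Gamma=\Sigma G'$ and $G'=\Pi^{g-1}G$, where $G$ is basic and $G'$ is basic of weight $N-2$. Then
\begin{align*}
K_\Gamma&=t_1(1+t_2)^2G'+t_2(1+t_1)^2\zeta_1^gG'\\
&=t_1(1+t_2)^2G'+v(1+t_1)(t_1+v)^{g-1}G.
\end{align*}
By \eqref{lambdaeq},
\[
\Psi_d(\Gamma)=(\Lambda_d+vu^d)G'+v(\Omega_{d,g-1}+\Omega_{d+1,g-1})G\in\cC_{N+d}.
\]

We now prove the second statement, also by induction. If $N=0$ or $1\in E\cup X$, then $\Phi_\Gamma=0$. Otherwise take $\Gamma'$ as in Case 1. The identity $(1+t_i)(1-\zeta_i^{g+1})=1+t_i(1-\zeta_i^g)$ gives
\[
\Phi_\Gamma=G_{\Gamma'}+\Psi_1(\Gamma')+v\Phi_{\Gamma'}\in\cC_N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{firstthm}]
We must show that $\Delta$ is doubly positive. For $\tilde Q_{n,j}$, $Q_{n,j}$ and $Q_{n,j,0}$, Lemma \ref{gammalem} shows that the inner sums in \eqref{patterneq} are $G_\Gamma$ or $vG_\Gamma$. These lie in $\cC$. By \eqref{coneeq}, $\Delta$ is a nonnegative combination of the $J_\Gamma$. The result for $Q_{n,j,k}=h_kQ_{n-k,j,0}$ follows, since the extra factors $h_k^2$ and $\binom nk_q^2$ preserve the two kinds of positivity.

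For $C_{n,j}$ we may assume $2\leq j\leq l\leq n-2$, since otherwise $C_{n,j-1}C_{n,l+1}=0$ and the claim is clear from \eqref{patterneq}. Take $F(t)=\sum_j\frac jnC_{n,j}t^{j-1}$. The inner sums are now the polynomials $\Phi_\Gamma\in\cC_{n-1}$. If $j+l\leq n$, then \eqref{coneeq} with $(a,b)=(j-1,l-1)$ shows that $(j-1)l\,\Delta/n^2$ is doubly positive. If $j+l>n$, apply this to the pair $(n-l,n-j)$ and use $C_{n,i}=C_{n,n-i}$. The resulting ratio $(n-j+1)/(n-l)$ is at least $(l+1)/j$.
\end{proof}

\section{Proof of Theorem \ref{cyclethm}}

We write $\geq_s$ and $\geq_m$ for the Schur and monomial orders. For $F(t)=\sum_jf_jt^j$ we have
\begin{equation}\label{producteq}
F(t_1)F(t_2)=\sum_{j\leq l}(f_jf_l-f_{j-1}f_{l+1})\,s_{(l,j)}(t_1,t_2).
\end{equation}
Since products of Schur polynomials are Schur-positive, each of our three kinds of log-concavity is preserved under products of polynomials in $t$. So we may consider the factors of \eqref{pleth} separately.

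The factors for $i=1$ and $i=2$ are $h_m$ and $t^mh_m[h_2]$, which are Schur log-concave. The factor for $i=3$ is
\[
h_m[(t+t^2)h_3]=t^m\sum_jf_jf_{m-j}t^j,\qquad f_j=h_j[h_3].
\]
Here $f_jf_l-f_{j-1}f_{l+1}=s_{(l,j)}[h_3]\geq_s0$ for $j\leq l$. Multiplying this inequality by the one for the pair $(m-l,m-j)$ shows that this factor is Schur log-concave too.

It remains to treat a single part $n\geq4$. Write $Q_j=Q_{(n),j}$ and $C_j=C_{n,j}$. Both vanish unless $0<j<n$, and both are unchanged by $j\mapsto n-j$. In comparing $Q_jQ_l$ with $Q_{j-1}Q_{l+1}$, we may therefore assume $2\leq j\leq l$ and $j+l\leq n$. If $j+l=n$, the required inequality is $Q_j^2\geq_sQ_{j-1}^2$, which follows from Schur-unimodality \cite[Theorem 1.1]{hw}. So we assume from now on that
\begin{equation}\label{rangeeq}
2\leq j\leq l,\qquad j+l<n.
\end{equation}

\begin{prop}\label{primeprop}
If $n$ is prime or $n\in\{4,6\}$, then $(Q_j)$ is Schur log-concave.
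\end{prop}

\begin{proof}
For prime $n$, \eqref{mobius} gives $nQ_j=C_j$, and Theorem \ref{firstthm} applies. For $n=4$ no pair satisfies \eqref{rangeeq}. For $n=6$ the pair $(2,3)$ follows from $Q_4=Q_2$ and $Q_3\geq_sQ_1$. For the pair $(2,2)$, we have $Q_1=h_6$ and
\[
Q_2=h_6+h_4h_2+e_2[h_3],\qquad Q_3=h_6+h_4h_2+h_3^2+\ell_3[h_2].
\]
Now $h_3^2=h_4h_2+s_{(3,3)}\leq_sh_4h_2+e_2[h_3]$, and $h_6\,\ell_3[h_2]\leq_sh_6h_2^3\leq_sh_4^2h_2^2$. Hence $Q_1Q_3\leq_sQ_2^2$.
\end{proof}

For general $n$ we compare $nQ_i$ with $C_i$. A \emph{marked cycle} of length $n$ is a pair of sequences $(w,b)$ indexed by $\Z/n\Z$, with $w_k$ a positive integer and $b_k\in\{0,1\}$, such that $w_k\geq w_{k+1}$ if $b_k=1$ and $w_k\leq w_{k+1}$ if $b_k=0$. Its weight is $\prod_kx_{w_k}$. The necklace description of \cite[Section 3.1]{sw} says that $nQ_i$ enumerates the marked cycles with $i$ ones which are fixed by no nontrivial rotation. Inverting \eqref{mobius} shows that, for $0<i<n$, $C_i$ enumerates all marked cycles with $i$ ones. Thus
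\begin{equation}\label{sandwich}
0\leq_mC_i-nQ_i\leq_m\sum_{d\,|\,\gcd(n,i),\ d\text{ prime}}p_d[C_{n/d,i/d}].
\end{equation}
Let $\epsilon_i=\epsilon_{n-i}$ be the least number such that $C_i-nQ_i\leq_m\epsilon_iC_i$.

\begin{lemma}\label{epslem}
Let $n\geq7$ and $2\leq i\leq n/2$. Then $\epsilon_i\leq1/(2i+2)$, except that for $(n,i)=(8,4)$ we claim only $\epsilon_i\leq1/6$.
\end{lemma}

\begin{proof}
Suppose first that $i=2$. We may assume that $n$ is even. Every coefficient of $p_2[C_{n/2,1}]=\frac n2p_2[h_{n/2}]$ is at most $n/2$. The function $C_2$ is $h$-positive, with $C_2(1,0,0,\dots)=\binom n2$, so every monomial of degree $n$ has coefficient at least $\binom n2$ in it. Hence $\epsilon_2\leq1/(n-1)\leq1/6$.

In general, take a marked cycle of length $n/d$ with $i/d$ ones, and repeat each letter $w_k$ consecutively $d$ times. Give the last copy the mark $b_k$, and distribute $i-i/d$ ones arbitrarily among the other $n-n/d$ positions. The results are distinct marked cycles of length $n$ with $i$ ones. By \eqref{sandwich},
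\[
\epsilon_i\leq\sum_{d\,|\,\gcd(n,i),\ d\text{ prime}}\binom{n-n/d}{i-i/d}^{-1}.
\]
This gives $\epsilon_3\leq1/15$, $\epsilon_5\leq1/70$ and $\epsilon_6\leq1/20+1/70<1/14$. It gives $\epsilon_4\leq1/6$ for $n=8$, and $\epsilon_4\leq1/10$ for $n>8$. For $i\geq7$ put $e=\lceil i/2\rceil\geq4$. The sum has at most $e-1$ terms, each at most $\binom{2e}e^{-1}$, and $(e-1)(4e+2)\leq\binom{2e}e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclethm}]
Part (2) follows from Proposition \ref{primeprop}. For (1) we may assume $n\geq7$ and \eqref{rangeeq}. By Theorem \ref{firstthm} and \eqref{sandwich},
\[
n^2Q_jQ_l\geq_m(1-\epsilon_j)(1-\epsilon_l)C_jC_l\geq_m(1-\epsilon_j)(1-\epsilon_l)\frac{l+1}j\,n^2Q_{j-1}Q_{l+1}.
\]
So it suffices to show that $(1-\epsilon_j)(1-\epsilon_l)\geq j/(l+1)$. Since $j\leq\min(l,n-l)$, Lemma \ref{epslem} gives $\epsilon_j,\epsilon_l\leq1/(2j+2)$ unless $(n,l)=(8,4)$, and then the product is at least $j/(j+1)$. If $(n,l)=(8,4)$, then $j\leq3$ and the product is at least $25/36>3/5$.

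Finally, let $\lambda=(m^k)$ with $m\geq4$ and $k\geq2$, and set $x_1=1$ and $x_i=0$ for $i>1$. By \eqref{mobius}, $\sum_jQ_{(m),j}t^j$ becomes $t+\alpha t^2+\beta t^3+\cdots$, where $\alpha=\lfloor(m-1)/2\rfloor$ and $\beta\geq m(m-3)/6$. By \eqref{pleth}, $\sum_jQ_{\lambda,j}t^j$ becomes
\[
t^k\Big(1+\alpha t+\Big(\beta+\binom{\alpha+1}2\Big)t^2+\cdots\Big).
\]
This is not log-concave, because
\[
\alpha^2-\binom{\alpha+1}2=\binom\alpha2\leq\frac{(m-1)(m-3)}8<\beta.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{qthm}}

For $0\leq q<1$, part (1) follows by substituting $x_i=q^{i-1}$ in Theorem \ref{cyclethm}(1). The case $q=1$ follows by continuity.

For (2), formula \eqref{pleth} expresses $\sum_ja_{\lambda,j}(q,1)t^j$ as a $q$-multinomial coefficient times the product of the corresponding polynomials for the cycle types $(i^{m_i})$. The factors with $i\leq2$ involve a single power of $t$. Every other nontrivial factor has the form $\frac1i(q;q)_i\sum_j\ps(C_{i,j})t^j$ with $i$ prime, and is $q$-log-concave by Theorem \ref{firstthm}. By \eqref{producteq}, so is the product.

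For (3), recall from \cite[Lemma 2.2]{sw} that an $n$-cycle $\sigma$ with $n\geq2$ satisfies
\[
\des(\sigma)=|\Dex(\sigma)|+1,\qquad\maj(\sigma)-\exc(\sigma)=\sum_{i\in\Dex(\sigma)}i.
\]
Put $e=\lfloor n/2\rfloor$. Among the $n$-cycles with $j$ excedances, let $\alpha_j$ count those with $\Dex(\sigma)=\emptyset$, and let $\beta_j$ count those with $\Dex(\sigma)=\{e\}$. Since $Q_{(n),1}=h_n$, we have $a_{(n),1}(q,p)=p$. The coefficient of $p^3q^e$ in the polynomial of (3) is therefore $2\alpha_2\beta_2-\beta_3$.

The coefficients of $x_1^n$ and $x_1^{n-e}x_2^e$ in $Q_{(n),j}$ are $\alpha_j$ and $\alpha_j+\beta_j$. By \eqref{sandwich},
\[
Q_{(n),2}\leq_m\frac1nC_{n,2}=h_n+\frac12\sum_{a=2}^{n-2}h_ah_{n-a},
\]
so $\alpha_2=O(n)$ and $\beta_2=O(n^2)$. Also $\alpha_3\leq\frac1n\binom n3=O(n^2)$. On the other hand, for $n\geq7$, Lemma \ref{epslem} gives
\[
Q_{(n),3}\geq_m\frac7{8n}C_{n,3}\geq_m\frac7{24}\sum_{\substack{a+b+c=n\\a,b,c\geq2}}h_ah_bh_c.
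\]
The coefficient of $x_1^{n-e}x_2^e$ in the last sum is at least $\binom{e-1}2\binom{n-e-1}2$. Hence $\beta_3$ is at least a positive constant times $n^4$ for large $n$, whereas $2\alpha_2\beta_2=O(n^3)$. So $2\alpha_2\beta_2-\beta_3<0$ for all large $n$. \qed

\begin{thebibliography}{99}

\bibitem{akos} R.~Angarone, J.~S.~Kim, J.~Oh and D.~Soskin, {\it Hadamard products of dual Jacobi--Trudi matrices}, arXiv:2511.08969.

\bibitem{bv} P.~Br\"and\'en and L.~Vecchi, {\it Chow polynomials of totally nonnegative matrices and posets}, arXiv:2509.17852.

\bibitem{br} F.~Brenti, {\it Permutation enumeration, symmetric functions, and unimodality}, Pacific J. Math. {\bf 157} (1993), 1--28.

\bibitem{el} B.~Ellzey, {\it A directed graph generalization of chromatic quasisymmetric functions}, arXiv:1709.00454.

\bibitem{ha} M.~Haiman, {\it Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. {\bf 6} (1993), 569--595.

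\bibitem{hw} A.~Henderson and M.~L.~Wachs, {\it Unimodality of Eulerian quasisymmetric functions}, J. Combin. Theory Ser. A {\bf 119} (2012), 135--145.

\bibitem{kr} C.~Krattenthaler, {\it Combinatorial proof of the log-concavity of the sequence of matching numbers}, J. Combin. Theory Ser. A {\bf 74} (1996), 351--354.

\bibitem{lpp} T.~Lam, A.~Postnikov and P.~Pylyavskyy, {\it Schur positivity and Schur log-concavity}, Amer. J. Math. {\bf 129} (2007), 1611--1622.

\bibitem{lwz} Z.~Lin, D.~G.~L.~Wang and J.~Zeng, {\it Around the $q$-binomial-Eulerian polynomials}, arXiv:1812.09098.

\bibitem{np} S.~Nguyen and P.~Pylyavskyy, {\it Temperley--Lieb immanants of ribbon decomposition matrices}, arXiv:2605.12880.

\bibitem{rs1} B.~Rhoades and M.~Skandera, {\it Temperley--Lieb immanants}, Ann. Comb. {\bf 9} (2005), 451--494.

\bibitem{rs2} B.~Rhoades and M.~Skandera, {\it Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra {\bf 304} (2006), 793--811.

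\bibitem{sw} J.~Shareshian and M.~L.~Wachs, {\it Eulerian quasisymmetric functions}, Adv. Math. {\bf 225} (2010), 2921--2966.

\bibitem{swg} J.~Shareshian and M.~L.~Wachs, {\it Gamma-positivity of variations of Eulerian polynomials}, arXiv:1702.06666.

\end{thebibliography}
\end{document}
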